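\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{frontmatter}
\title{Stochastic resonance in Chua circuits at arbitrarily high frequency and at every odd harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove from the circuit equations that the jumps between the two single scroll attractors of a noisy Chua circuit display stochastic resonance at arbitrarily high forcing frequency. For a record of any finite length, the signal-to-noise ratio of the two-state output has a maximum at an intermediate noise level at every odd harmonic, and it vanishes at the even ones. We find the high frequency limit of the resonance curve in three ranges of amplitude. If the amplitude grows as the square of the frequency, which leaves it far below threshold, the peak keeps a positive height and the optimal noise becomes independent of the frequency. At fixed amplitude the higher harmonics are suppressed. At amplitudes of the order of the threshold all odd harmonics have the same limiting ratio, which is a coherence resonance indicator of an averaged circuit.
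\end{abstract}
\end{frontmatter}

A nonlinear system shows stochastic resonance when it follows a periodic signal best at a nonzero noise level. The effect was introduced in climate dynamics and has since been identified in many fields \cite{BSV,GHJM}. Its unforced counterpart is coherence resonance, in which noise optimizes the regularity of the motion \cite{PK}. Both occur in the chaotic Chua circuit \cite{ASC,PTMCG,CGMT}. Gomes, Mirasso, Toral and Calvo \cite{GMTC} observed stochastic resonance in this circuit at four forcing frequencies comparable to its internal frequency $f_o$. The optimal noise was nearly the same in the four cases. A third harmonic also resonated, but only for forcing below $f_o$.

In this paper we show that the effect has no upper limit in frequency and that every odd harmonic resonates. We then compute the limit of the resonance curve at high frequency. We make no adiabatic, linear response or rate approximation, and we assume nothing about the statistics of the chaos. The work is theoretical, and it concerns the two-state output that records the jumps between the attractors.

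With signal and noise injected in the inductor branch \cite{PTMCG,CGMT}, the dimensionless equations for $X=(x,y,z)$ are
\begin{equation}\label{chua}
\begin{aligned}
\dot x&=\alpha\,(y-h(x)),\qquad \dot y=x-y+z,\\
\dot z&=-\beta y-\gamma z+a\chi(t)\sin\theta(t)+\sigma\dot W,\qquad \theta(t)=\omega t+\psi .
\end{aligned}
\end{equation}
Here $\alpha>0$, $W$ is a Wiener process and $\psi$ is a uniform random phase. The smooth envelope $\chi$ switches the signal on: it is $0$ near $t=0$ and $1$ for $t\ge t_0$. The function $h$ is odd, continuous and piecewise linear with finitely many pieces, so both the three-segment and the five-segment diode are included. We write $h(x)=mx-\varphi(x)$ with $\varphi$ bounded, and we denote by $A$ the matrix of the linear system obtained by dropping $\varphi$.

Our only dynamical assumption is that for $a=\sigma=0$ there is a compact forward invariant set $\mathcal A\subset\{x>-1\}$. In the experiments this is the single scroll attractor, and $-\mathcal A$ is its mirror image. We take $X(0)=s_0X_0$, where $s_0=\pm1$ is a fair sign and $X_0$ has any distribution on $\mathcal A$. The variables $s_0,X_0,\psi,W$ are independent.

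The output is that of a Schmitt trigger. For $t_0\le t\le\tau$ we set $S(t)=+1$ or $-1$ according to whether $\{x\ge1\}$ or $\{x\le-1\}$ was visited last during $[t_0,t]$, and $S(t)=s_0$ if neither was. Let $w\ge0$ be a smooth nonzero window with support in $(t_0,\tau)$. The signal-to-noise ratio at the $n$th harmonic is
\begin{equation}\label{snr}
R_n(\sigma)=\frac{|\E Z_n|^2}{\Var Z_n},\qquad Z_n=\int w(t)S(t)\,e^{-in\theta(t)}\,dt .
\end{equation}
This is the coherent part of the mean periodogram $\E|Z_n|^2$ divided by its incoherent part. The record length $\tau$ is arbitrary but fixed, as in a measurement, so no stationary state is needed. A bar denotes the same quantity for $a=0$, with the same noise and initial state. The positive constants $c,C$ may change from line to line and may depend on the circuit, $\mathcal A$, $\chi$, $w$, $\tau$ and $n$.

We first locate the threshold. An amplitude is \emph{subthreshold} if, for $\sigma=0$ and every $\psi$, all solutions starting in $\mathcal A$ satisfy $x>-1$ on $[t_0,\tau]$. Put $k(t)=(e^{At})_{13}$ and $k_1(t)=\alpha(e^{At})_{11}$. Variation of constants gives
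\begin{equation}\label{dec}
x=\sigma G+u+b,
\end{equation}
where
\begin{gather*}
G(t)=\int_0^tk(t-s)\,dW(s),\qquad u(t)=a\int_0^tk(t-s)\chi(s)\sin\theta(s)\,ds,\\
b(t)=(e^{At}X(0))_1+\int_0^tk_1(t-s)\varphi(x(s))\,ds .
\end{gather*}
We have $|b|,|\dot b|\le C$ for all $a,\omega,\sigma$. By Gronwall's inequality, changing $\sigma G+u$ by at most $\delta$ changes $x$ by at most $C\delta$. Since $k(0)=k'(0)=0$ and $k''(0)=\alpha$, integration by parts gives, for $\omega\ge1$,
\begin{equation}\label{ripple}
u=\eps\chi\cos\theta+O(\eps/\omega),\qquad \dot u=-\kappa\chi\sin\theta+O(\eps),
\end{equation}
with
\[
\eps=a\alpha/\omega^3,\qquad \kappa=a\alpha/\omega^2 .
\]
The signal thus adds to $x$ a ripple of height $\eps$ and maximal slope $\kappa$, and $|x-\bar x|\le C\eps$. For large $\omega$ it follows that the amplitude is subthreshold if $\eps<c$, and by (\ref{dec}) that it is not if $\eps>C$. The threshold, which was seen to rise above $f_o$ in \cite{GMTC}, is therefore of exact order $\omega^3$.

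Before stating the results we recall what is known. For the Chua circuit, the work of Anishchenko and coworkers \cite{ASC} and the experiments \cite{CGMT,GMTC} were followed by measurements of the frequency dependence and of the jump phases \cite{K06,K07}. The high frequency resonance of Dykman and coworkers \cite{Dyk} is a linear response of coexisting periodic attractors to a slow beat. Rigorous results treat exponentially long periods \cite{Fre,HIP}, or passage times at weak noise \cite{BG}. Other theories use weak noise reductions \cite{Luc,MGW}, and recent fluctuation-response relations bound the linear response from above \cite{KCPL}. Resonance at higher harmonics and the symmetry rule for even ones are known for double wells \cite{BHJ,GHJM}. Closest to our limit formulas are the crossing rate theory of threshold detectors \cite{Jung,GKM}, the firing maps of integrate-and-fire neurons \cite{Kni,KHR}, and the fast response of neurons with filtered noise \cite{BCFA}. We know of no earlier proof of a maximum of the signal-to-noise ratio for (\ref{chua}), nor of the limits below.

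\lead{Theorem 1.} \emph{Let $a>0$ be subthreshold at the frequency $\omega>0$. For even $n$, $R_n\equiv0$. For odd $n$, $R_n$ is continuous on $(0,\infty)$ and}
\[
R_n\le Ce^{-c/\sigma^2}\quad(\sigma\to0),\qquad
R_n=\big(B_n(\omega)+o(1)\big)(a/\sigma)^{2n}\quad(\sigma\to\infty),
\]
\emph{where $c,C$ may depend on $a,\omega$. For each odd $n$, $B_n(\omega)>0$ for all but finitely many $\omega$, and $R_n$ then has a positive maximum at an intermediate noise level. If $A$ is stable and the window opens after a settling time depending only on the circuit, $\chi$ and $n$, there is no exceptional frequency.}

\medskip
The matrix $A$ is stable when the diode is passive at large voltage, that is, for $m>1$, $\beta>0$, $\gamma\ge0$. This follows from LaSalle's principle applied to $x^2/\alpha+y^2+z^2/\beta$.

The high frequency limits are expressed through the unforced circuit. Let $t_j$ be the jump times of $\bar S$ and $v_j=|\dot{\bar x}(t_j)|$ the crossing speeds. For $\rho>0$ call $\vartheta$ a \emph{record} if $\rho\vartheta+\cos\vartheta\ge\rho\vartheta'+\cos\vartheta'$ for all $\vartheta'<\vartheta$. Define on the circle the probability density
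\begin{equation}\label{dens}
p_\rho(\vartheta)=\frac1{2\pi}\Big(1-\frac{\sin\vartheta}{\rho}\Big)\,\mathbf 1\{\vartheta\text{ is a record}\}.
\end{equation}
Given the unforced trajectory, draw independent phases $\vartheta_j$ with densities $p_{v_j/\kappa}$, and put
\begin{equation}\label{lim}
L_n=\sum_jw(t_j)e^{-in\vartheta_j},\qquad R_n^{\kappa}(\sigma)=\frac{|\E L_n|^2}{\Var L_n}.
\end{equation}

\lead{Theorem 2.} \emph{Fix $\kappa>0$ and let $\omega\to\infty$ with $a=\kappa\omega^2/\alpha$. For every odd $n$,}
\[
\sup_{\sigma>0}|R_n(\sigma)-R_n^\kappa(\sigma)|\to0 .
\]
\emph{The function $R_n^\kappa$ is continuous and tends to zero as $\sigma\to0$ and as $\sigma\to\infty$. It is positive everywhere for $n=1$. For $n\ge3$ it is positive at any given $\sigma$ once $\kappa$ is large enough.}

\medskip
In these cases the height of the resonance tends to a positive limit, although the amplitude is only a fraction $O(1/\omega)$ of the threshold. Every optimal noise level approaches the set of maximizers of $R_n^\kappa$, which is a compact subset of $(0,\infty)$ that does not involve $\omega$. For $\rho\ge1$ every phase is a record and (\ref{dens}) is a pure sinusoid. Higher harmonics are therefore produced only by the jumps that are slower than the ripple, $v_j<\kappa$.

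\lead{Theorem 3.} \emph{Let $\omega\to\infty$ and $\kappa\to0$ with $a$ bounded away from zero, for instance with $a$ fixed. For any $\sigma_0>0$, uniformly in $\sigma\ge\sigma_0$,}
\[
\frac{R_1}{\kappa^2}\to\Psi(\sigma)=\frac{\big(\E\sum_jw(t_j)/v_j\big)^2}{4\,\E\sum_jw(t_j)^2},
\qquad \frac{R_n}{\kappa^2}\to0\quad(n\ge2).
\]
\emph{The function $\Psi$ is continuous and positive, and tends to zero as $\sigma\to0$ and as $\sigma\to\infty$.}

\medskip
Thus $R_1\sim a^2\alpha^2\omega^{-4}\Psi(\sigma)$. For small $\sigma_0$, the optimal noise levels in $[\sigma_0,\infty)$ approach the maximizers of $\Psi$, which depend neither on the frequency nor on the amplitude.

\lead{Theorem 4.} \emph{Let $\omega\to\infty$ with $\kappa\to\infty$ and $\eps\to\eps_*\in[0,1)$. Let $\hat x$ solve (\ref{chua}) with $a=0$ and with $h(x)$ replaced by the average of $h(x+\eps_*\chi(t)\cos\vartheta)$ over $\vartheta$. Let $\hat t_j$ be the jump times of a trigger with levels $\pm(1-\eps_*)$ applied to $\hat x$, and put $\hat N=\sum_jw(\hat t_j)$. For every odd $n$, locally uniformly in $\sigma>0$,}
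\[
R_n\to(\E\hat N)^2/\Var\hat N\in(0,\infty).
\]

\medskip
This limit does not depend on $n$. It is the inverse relative variance of the weighted number of jumps, a measure of regularity of the kind used for coherence resonance. In this range the stochastic resonance curve becomes a coherence curve of the averaged circuit.

The proofs start from two lemmas. The first uses a simple substitute for the density estimates of \cite{DM}. The crossing arguments follow the methods of Rice, Bulinskaya, and Nualart and Wschebor, described in \cite{AW}. We write $\|W\|=\sup_{[0,\tau]}|W|$.

\lead{Lemma 1.} \emph{(a) For $t\in[t_0,\tau]$ the vector $(x,\dot x)(t)/\sigma$ has a density bounded by $C$. Its law restricted to the event $\|W\|\ge r$ has a density bounded by $Ce^{-cr^2}$. The vectors $(G,\dot G)(t)$ and $(G,\dot G,\ddot G)(t)$ also have densities bounded by $C$.}

\emph{(b) Let $\xi=G$, or $\xi=\bar x/\sigma$ with $\sigma\ge\sigma_0$. For any level $\ell$ and $\delta<1/2$, the probability that $\xi$ has a critical point in $[t_0,\tau]$ with $|\xi-\ell|\le\delta$ is at most $C(\sigma_0)\,\delta\log^2\delta$.}

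\emph{(c) For any continuous $U$, the set of paths $\sigma W$ for which $|\sigma G-U|<1$ on $[t_0,\tau]$ is open and nonempty.}

\lead{Proof.} (a) Take two solutions with the same initial state whose inputs differ by a function $g$. Their difference satisfies
\begin{equation}\label{var}
\dot J=\big(A+\alpha q(t)e_1e_1^{T}\big)J+g\,e_3,\qquad J(0)=0,
\end{equation}
where $q$ is a difference quotient of $\varphi$ and so is bounded. By Picard iteration, the response of (\ref{var}) at a time $r$ after a unit impulse is
\begin{equation}\label{imp}
\big(\alpha r^2/2+O(r^3),\ r+O(r^2),\ 1+O(r)\big),
\end{equation}
uniformly in $q$.

Fix a small $d<t_0$. Let $g_1,g_2$ be an orthonormal basis of the span of $t-s$ and $(t-s)^2$ in $L^2[t-d,t]$. Put $\zeta_i=\int g_i\,dW$, and condition on $X(0)$, $\psi$ and the part of $W$ independent of $\zeta$. By (\ref{imp}), a change $\Delta\zeta$ produces
\[
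\big(d^{-5/2}\Delta x(t),\,d^{-3/2}\Delta y(t)\big)=\sigma\,(M_0+O(d))\,\Delta\zeta ,
\]
where $M_0$ is a fixed invertible matrix. For small $d$ the map $\zeta\mapsto(x,y)(t)/\sigma$ therefore multiplies all distances by at least $c$. The preimage of a set has area at most $c^{-2}$ times the area of the set, which bounds the density. The map $(x,y)\mapsto(x,\dot x)$ is a bijection with constant Jacobian $\alpha$.

If $\|W\|\ge r$, then either $|\zeta|\ge cr$ or the independent part of $W$ has norm at least $r/2$. Either case supplies a factor $Ce^{-cr^2}$. For $G$ take $\varphi=0$, $a=0$, $X(0)=0$. Adding the constant function as a third direction bounds the density of the whole state, of which $(G,\dot G,\ddot G)$ is an invertible linear image.

(b) The function $\dot\xi$ has a Lipschitz constant $K\le C(1+\|W\|)$, and $K\le|\log\delta|$ except with probability $C\delta$. Take a grid of spacing $\sqrt\delta$. At the grid point nearest to the critical point, $|\dot\xi|\le K\sqrt\delta$ and $|\xi-\ell|\le(1+K)\delta$. By (a), each of the $C\delta^{-1/2}$ grid points contributes at most $C\delta^{3/2}\log^2\delta$.

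(c) The path $G$ depends continuously on $W$ in the supremum norm. The Laplace transform of $k$ is $\alpha/\det(p-A)$. Hence any smooth $U$ vanishing near $0$ is the response to the input $\alpha^{-1}\det(d/dt-A)U$, and such functions are dense in $C[t_0,\tau]$. $\square$

\medskip
We will use three consequences. First, $\bar x$ almost surely crosses $\pm1$ in $[t_0,\tau]$ only finitely often, transversally, and not at the endpoints. The number and times of the jumps are then stable under small uniform perturbations. The same holds for the zeros of $G$ and, by the Cameron--Martin theorem, for $x$. Second, since $t_0>0$ is arbitrary in (a), $\bar x$ spends zero time in $[0,\tau]$ at the corners of $\varphi$. Third, by (c) and (\ref{dec}), each of $S$, $\bar S$ and $\sgn G$ is close in $L^1$ to any given $\pm1$ step function with positive probability, whatever $\psi$ is. Hence $\Var Z_n>0$, and jumps occur in $\{w>0\}$ with positive probability.

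Let $T_1,\dots,T_N$ be the jump times of $S$ and $\Delta S_j=\pm2$ its jumps. Integrating by parts twice,
\begin{equation}\label{parts}
in\omega Z_n=\sum_jw(T_j)\,\Delta S_j\,e^{-in\theta(T_j)}+O\big((1+N)/\omega\big).
\end{equation}

\lead{Lemma 2.} \emph{If $\kappa$ is bounded, $\E N^{13/4}$ is bounded uniformly in $\sigma>0$ and $\omega\ge1$.}

\lead{Proof.} Let $N_G(\ell)$ count the solutions of $G=\ell$ in $[t_0,\tau]$. Between consecutive jumps $x$ traverses $[-1,1]$. Since $u+b$ and its derivative are bounded, the area formula gives
\[
N\le1+\frac12\int_{t_0}^\tau|\dot x|\,\mathbf 1\{|x|\le1\}\,dt\le C+\frac12\int_{-C}^{C}N_G(\ell/\sigma)\,d\ell .
\]
By Minkowski's inequality it suffices to bound the moment of $N_G(\ell)$ uniformly in $\ell$.

Let $K$ be the H\"older constant of $\ddot G$ with exponent $0.45$. It has moments of all orders. If $N_G(\ell)>2l$, one of $l$ equal subintervals contains three solutions. By Rolle's theorem it contains zeros of $\dot G$ and $\ddot G$. At its left endpoint
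\[
|\ddot G|\le CKl^{-0.45},\qquad|\dot G|\le CKl^{-1.45},\qquad|G-\ell|\le CKl^{-2.45}.
\]
Lemma 1(a) now gives
$\Pr(N_G(\ell)>2l)\le\Pr(K>l^{0.01})+Cl^{\,1+0.03-4.35}\le Cl^{-3.3}$. $\square$

\lead{Proof of Theorem 1.} The map $(X,W,s_0,\psi)\mapsto(-X,-W,-s_0,\psi+\pi)$ preserves the law and multiplies $Z_n$ by $(-1)^{n+1}$. So $\E Z_n=0$ for even $n$. Continuity of $R_n$ follows from the stability of the jumps and bounded convergence.

\emph{Weak noise.} By compactness the noiseless solutions stay at a positive distance from the opposite trigger level. The event $E=\{S\not\equiv s_0\}$ thus requires $\|W\|\ge c/\sigma$, and it has probability $P\le Ce^{-c/\sigma^2}$. Outside $E$, $Z_n$ equals $D=s_0\int we^{-in\theta}dt$, which has mean zero and constant modulus. Hence $\|Z_n\|_2\ge\sqrt{1-P}\,|D|$, and for $P\le1/8$
\[
|\E Z_n|=|\E(Z_n-D)\mathbf 1_E|\le\sqrt P\,\|Z_n\|_2+P|D|\le2\sqrt P\,\|Z_n\|_2 .
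\]
This gives
\begin{equation}\label{weak}
R_n\le4P/(1-4P)\le Ce^{-c/\sigma^2}.
\end{equation}
The constants are uniform in $a$ and $\omega\ge1$ as long as $\eps$ is small.

\emph{Strong noise.} Put $\eta=a/\sigma$. The Cameron--Martin formula gives $\E Z_n=\E[\bar Z_n\Lambda]$, where
\[
\Lambda=\exp\Big(\eta\int_0^\tau\chi\sin\theta\,dW-\frac{\eta^2}2\int_0^\tau\chi^2\sin^2\theta\,dt\Big)=\sum_{j\ge0}\frac{\eta^j}{j!}\Lambda_j
\]
in $L^2$. Each $\Lambda_j$ is a trigonometric polynomial in $\psi$ of degree at most $j$, while $\bar S$ does not depend on $\psi$. The terms with $j<n$ therefore average to zero, and
\[
\E Z_n=\eta^n\,\E[\bar Z_n\Lambda_n]/n!+O(\eta^{n+1}).
\]
As $\sigma\to\infty$, both $S(t)$ and $\bar S(t)$ tend to $\sgn G(t)$. Write
\[
u/a=\operatorname{Im}(He^{i\theta}),\qquad H(t)=\int_0^tk(r)\chi(t-r)e^{-i\omega r}dr,\qquad\varsigma(t)^2=\Var G(t).
\]
Given $\psi$, the mean of $\Lambda\sgn G$ is $2\Phi(\eta u/(a\varsigma))-1$, with $\Phi$ the normal distribution function. We differentiate $n$ times at $\eta=0$. The average of $(u/a)^ne^{-in\theta}$ over $\psi$ is $(H/2i)^n$, so
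\[
\eta^{-n}\E Z_n\to\frac{2\Phi^{(n)}(0)}{n!\,(2i)^n}\,Q_n(\omega),\qquad Q_n(\omega)=\int w\,(H/\varsigma)^n\,dt .
\]
For odd $n$ we have $\Phi^{(n)}(0)\ne0$. Also $\Var Z_n\to\E|\int we^{-in\omega t}\sgn G\,dt|^2>0$. This proves the asymptotic formula, with $B_n>0$ exactly when $Q_n\ne0$.

\emph{Zeros of $Q_n$.} For $t\ge t_0$, and $i\omega$ not an eigenvalue of $A$, integration by parts gives $H=H_\infty+e^{-i\omega t}(e^{At}\nu)_1$, where
\[
H_\infty=\frac{\alpha}{\det(i\omega-A)},\qquad
\nu=-(i\omega-A)^{-1}\int_0^{t_0}\dot\chi(s)e^{(i\omega-A)s}e_3\,ds .
\]
The vector $\nu$ decays faster than any power of $\omega$. For large $\omega$ we thus have $|H/H_\infty-1|<1/n$ on the support of $w$. Then $\operatorname{Re}(H/H_\infty)^n>0$ and $Q_n\neq0$. Since $Q_n$ is entire in $\omega$, it has finitely many positive zeros. If $A$ is stable, then $|H/H_\infty-1|\le Ce^{-ct}$ for all $\omega$, with constants independent of $w$ and $\tau$. A late enough window then gives $Q_n\ne0$ at every frequency. $\square$

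\medskip
For Theorems 2 and 3 we fix a sequence along which $\omega\to\infty$, $\kappa$ stays bounded and $\sigma\to\sigma_*\in(0,\infty]$. Then $\xi=\bar x/\sigma$ converges in $C^1$ to a limit $\xi_*$, which is $G$ if $\sigma_*=\infty$. Let $t_1^*,\dots,t_{N^*}^*$ be the jump times of $\bar S$ at noise $\sigma_*$, with speeds $v_j^*$. If $\sigma_*=\infty$, let them be the zeros of $G$ in $[t_0,\tau]$, with $v_j^*=\infty$.

By transversality and $|x-\bar x|\le C\eps$, almost surely both $S$ and $\bar S$ eventually have $N^*$ jumps, and
\begin{equation}\label{times}
t_j\to t_j^*,\qquad T_j-t_j=O(\eps/\sigma).
\end{equation}
For $\sigma_*=\infty$ we use here that $\bar x$ is monotone near each zero of $G$, so that $x$ cannot go back from one trigger level to the other there.

Let $q_*=\varphi'(\sigma_*\xi_*)$, or $q_*=0$ if $\sigma_*=\infty$. If two paths divided by $\sigma$ both tend to $\xi_*$, the difference quotient $q$ of $\varphi$ between them tends to $q_*$ at almost every time. In particular, $r=x-\bar x-u$ satisfies
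\[
r(t)=\int_0^tk_1(t-s)\,q\,(u+r)\,ds
\]
with $q\to q_*$ boundedly. By (\ref{ripple}) and the Riemann--Lebesgue lemma, the term containing $u$ is $o(\eps)$. This is uniform in $t$, by equicontinuity. Gronwall's inequality gives, almost surely,
\begin{equation}\label{add}
x=\bar x+\eps\cos\theta+o(\eps)\qquad\text{uniformly on }[t_0,\tau].
\end{equation}

The main step is that the phases of the unforced jumps become independent, however strongly the jump times are correlated. It is a path space version of the method of arbitrary functions of Poincar\'e and Hopf.

\lead{Lemma 3.} \emph{Let $V=(s_0,X_0,\psi,W)$ and $\Theta_j=\theta(t_j)$ mod $2\pi$. Then $(V,\Theta)$ converges in law. In the limit, given $V$, the phases $\Theta_1,\dots,\Theta_{N^*}$ are independent and uniform.}

\lead{Proof.} Put $\Theta_j=0$ if there is no $j$th jump. The laws of $(V,\Theta)$ are tight, so consider a subsequential limit. The law of $V$ is fixed. Hence, by Lusin's theorem, the convergence holds jointly with any fixed measurable function of $V$.

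For $g\in L^2[0,\tau]$ let $V^g$ be obtained by replacing $W$ with $W+\omega^{-1}\int_0^tg$. The total variation distance between the laws of $V^g$ and $V$ tends to zero. Almost surely $\omega(\xi^g-\xi)\to J^g_1$ uniformly, where $J^g$ solves (\ref{var}) with $q=q_*$. Since $\xi^g(t_j^g)=\xi(t_j)$, the mean value theorem gives
\[
\Theta_j(V^g)-\Theta_j(V)\to d_j^g(V)=-J_1^g(t_j^*)/\dot\xi_*(t_j^*).
\]
Also $V^g\to V$. Testing against bounded Lipschitz functions, we find that the limit law is invariant under $(V,\Theta)\mapsto(V,\Theta+d^g(V))$.

For almost every $V$, the conditional law of $\Theta$ is therefore invariant under translation by $d^g(V)$ for all $g$ in a countable dense set. The continuous linear map $g\mapsto d^g(V)\in\mathbb R^{N^*}$ is onto. Indeed, by (\ref{imp}), a positive pulse just before $t_j^*$ gives $d_j^g\ne0$ and $d_i^g=0$ for $i<j$. The translations are thus dense in the torus, and the conditional law is uniform. $\square$

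\lead{Proof of Theorem 2.} Suppose first that $\sigma_*<\infty$. Near an upward jump, for bounded $\theta-\theta(t_j)$, equation (\ref{add}) reads
\[
(x-1)/\eps=\rho\,(\theta-\theta(t_j))+\cos\theta+o(1),\qquad\rho=v_j^*/\kappa .
\]
By (\ref{times}) the jump of $S$ occurs in this range. Hence $\theta(T_j)$ lies between the two values $\Pi_\rho(\theta(t_j)\pm o(1))$, where
\[
\Pi_\rho(\Theta)=\min\{\vartheta:\rho\vartheta+\cos\vartheta\ge\rho\Theta\}.
\]
This map commutes with translation by $2\pi$. It is monotone, and so continuous almost everywhere.

Let $M_\rho$ be the running maximum of $\rho\vartheta+\cos\vartheta$. Then $\Pi_\rho(\Theta)\le\vartheta$ exactly when $\rho\Theta\le M_\rho(\vartheta)$. So $\Pi_\rho$ carries the uniform law on the circle to the density $M_\rho'/(2\pi\rho)=p_\rho$. A downward jump is the same with $\theta$ replaced by $\theta+\pi$. For odd $n$ this shift cancels the sign of $\Delta S_j$ in (\ref{parts}).

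By Lemma 3, $in\omega Z_n/2$ converges in law to $L_n$ at noise $\sigma_*$. By Lemma 2 its mean and variance converge as well. The limiting variance is positive, because the phases have densities and jumps occur in $\{w>0\}$ with positive probability. Thus $R_n\to R_n^\kappa(\sigma_*)$.

If $\sigma_*=\infty$, then (\ref{times}) gives $\omega(T_j-t_j)\to0$. The limiting phases are uniform, so the limit has mean zero and positive variance, and $R_n\to0$. If $\sigma\to0$, then $R_n\to0$ by (\ref{weak}). We have shown that $R_n$ converges along every sequence with $\sigma\to\sigma_*$ in the compact interval $[0,\infty]$, to a value that depends only on $\sigma_*$. This implies that the convergence is uniform and that the limit is continuous on $[0,\infty]$, with value zero at both ends.

It remains to prove positivity. On the records, $-\sin\vartheta=\rho(2\pi p_\rho-1)$. Therefore
\[
\operatorname{Im}\int e^{-i\vartheta}p_\rho\,d\vartheta=\rho\Big(2\pi\int p_\rho^2\,d\vartheta-1\Big)>0,
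\]
by the Cauchy--Schwarz inequality, since $p_\rho$ is not constant. So $\operatorname{Im}\E L_1>0$. Finally, comparing a record with the preceding multiple of $2\pi$ gives $1-\cos\vartheta\le2\pi\rho$. Hence $\E L_n\to\E\sum_jw(t_j)>0$ as $\kappa\to\infty$. $\square$

\lead{Proof of Theorem 3.} We begin with a bound on slow crossings. For continuous $F\ge0$, transversality gives
\[
\sum_jF(v_j)\le\liminf_{\delta\to0}\frac1{2\delta}\int_{t_0}^\tau F(|\dot{\bar x}|)\,|\dot{\bar x}|\,\mathbf 1\{||\bar x|-1|<\delta\}\,dt .
\]
The sum is empty unless $\|W\|\ge c/\sigma$. Fatou's lemma and Lemma 1(a) give
\begin{equation}\label{rice}
\E\sum_jF(v_j)\le C\sigma^{-2}e^{-c/\sigma^2}\int_0^\infty F(v)\,v\,dv ,
\end{equation}
and this extends to Borel $F\ge0$. Together with Lemma 2 it shows that $\sum_j1/v_j$ is integrable.

Take odd $n$ and a sequence with $\sigma_0\le\sigma\to\sigma_*\le\infty$. Since $\kappa\to0$, we have $\omega(T_j-t_j)\to0$. Lemmas 2 and 3 and equation (\ref{parts}) give
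\begin{equation}\label{v3}
(n\omega/2)^2\Var Z_n\to\E\sum_jw(t_j^*)^2>0 .
\end{equation}

For the mean we use $\E\bar Z_n=0$. By (\ref{add}), the integral of $S-\bar S$ across the $j$th jump is $2\eps\cos\Theta_j/v_j^*+o(\eps)$, for either direction of the jump. Almost surely, then,
\begin{equation}\label{m3}
(Z_n-\bar Z_n)/\eps=2\sum_j\frac{w(t_j^*)}{v_j^*}\cos\Theta_j\,e^{-in\Theta_j}+o(1).
\end{equation}
The average over $\psi$ of the leading term is $\sum_jw(t_j^*)/v_j^*$ for $n=1$ and zero otherwise. To take expectations in (\ref{m3}) we must control the paths that graze a trigger level.

Let $\delta=C\eps$ bound $|x-\bar x|$, and let $I=\{t\in[t_0,\tau]:||\bar x(t)|-1|\le\delta\}$. Let $\Gamma$ be the event that $I$ contains $t_0$ or a critical point of $\bar x$. Lemma 1 gives $\Pr(\Gamma)\le C\eps\log^2\eps$. For the point $t_0$ we use part (a) together with the Gaussian tail of $\dot\xi(t_0)$. By (\ref{parts}), Lemma 2 and H\"older's inequality,
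\[
\E|Z_n-\bar Z_n|\mathbf 1_\Gamma\le C\omega^{-1}(\eps\log^2\eps)^{9/13}=o(\eps),
\]
because $\omega^{-1}\le C\eps^{1/3}$ and $1/3+9/13>1$.

Outside $\Gamma$ the path $\bar x$ moves monotonically through each band $|\bar x\mp1|\le\delta$ that it enters. So $S=\bar S$ outside $I$, and $|Z_n-\bar Z_n|\le C|I|$. We claim that $|I|/\eps$ is uniformly integrable. For any $\lambda>0$, the part of $I$ where $|\dot\xi|\le\lambda$ has mean length at most $C\lambda\eps$, by Lemma 1(a). Two crossings of a given level with $|\dot\xi|>\lambda$ are separated by a zero of $\dot\xi$. They are thus at least $\lambda/K$ apart, where $K\le C(1+\|W\|)$ is the Lipschitz constant of $\dot\xi$. By the area formula, the rest of $I$ has length at most $C\eps(1+K/\lambda)/\lambda$. Since $\lambda$ is arbitrary, the claim follows.

We may now take expectations in (\ref{m3}). With (\ref{v3}) and $\kappa=\eps\omega$, this gives $R_1/\kappa^2\to\Psi(\sigma_*)$, where $\Psi(\infty)=0$, and $R_n/\kappa^2\to0$ for $n\ge3$. Uniformity and continuity on $[\sigma_0,\infty]$ follow as in Theorem 2. Clearly $\Psi>0$ at finite $\sigma$.

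Finally let $\sigma\to0$, and put $\mu=\E\sum_jw(t_j)^2$. Lemma 2 and H\"older's inequality give $\mu\le C\E\bar N\le Ce^{-c/\sigma^2}$. In Lemma 1(c), choose a path $U$ that forces a jump in an interval where $w\ge c$. Schilder's lower bound for open sets gives $\mu\ge e^{-C/\sigma^2}$. Split the sum at $v_j=\sqrt\mu$, and use the Cauchy--Schwarz inequality and (\ref{rice}):
\begin{align*}
\E\sum_j\frac{w(t_j)}{v_j}&\le C\,\E\sum_{v_j<\sqrt\mu}\frac1{v_j}+\sqrt\mu\,\Big(\E\sum_{v_j\ge\sqrt\mu}\frac1{v_j^2}\Big)^{1/2}\\
&\le Ce^{-c/\sigma^2}\sqrt{\mu\,(1+|\log\mu|)} .
\end{align*}
Here the terms with $v_j\ge1$ were bounded by $\E\bar N$. Hence $\Psi\le C\sigma^{-2}e^{-c/\sigma^2}\to0$. $\square$

\lead{Proof of Theorem 4.} Let $\sigma\to\sigma_*\in(0,\infty)$ and put $\tilde x=x-\eps\chi\cos\theta$. By (\ref{dec}) and (\ref{ripple}), $\tilde x$ has a Lipschitz constant $K\le C(1+\|W\|)$, and
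\[
\tilde x=\sigma G+(e^{At}X(0))_1+\int_0^tk_1(t-s)\,\varphi(\tilde x+\eps\chi\cos\theta)\,ds+O(1/\omega).
\]
The paths $\tilde x$ are relatively compact. Averaging over each period shows that every uniform limit solves the integral equation for $\hat x$, whose solution is unique. So $\tilde x\to\hat x$ uniformly. Lemma 1 used only that $\varphi$ is bounded and Lipschitz, and its proof applies to the averaged nonlinearity, which is also Lipschitz in $t$. Hence $\hat x$ almost surely crosses $\pm(1-\eps_*)$ transversally and not at the endpoints.

On $[t_0,\tau]$, $x$ can reach $1$ only where $\tilde x\ge1-\eps$, and it does so in every period throughout which this inequality holds. The same is true at $-1$. The jumps of $S$ therefore converge to the $\hat t_j$, apart from a possible jump in the first period, where $w=0$.

Let $T$ be one of the upward jumps and $T'\le T$ the last time with $\cos\theta=1$. For large $\omega$ the preceding jump is earlier than $T'$, so $x(T')\le1=x(T)$. This gives
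\[
1-\cos\theta(T)\le\frac{\tilde x(T)-\tilde x(T')}{\eps}\le\frac{2\pi K}{\kappa}\to0 .
\]
In the same way $\theta\to\pi$ mod $2\pi$ at the downward jumps. By (\ref{parts}), $in\omega Z_n/2\to\hat N$ almost surely for odd $n$. The convergence also holds in $L^2$, because $N\le1+K\tau/(2-2\eps)$. By Lemma 1(c), both $\hat N=0$ and $\hat N>0$ have positive probability. The mean and the variance of $\hat N$ are therefore positive. $\square$

\medskip
In conclusion, the two-state output of the Chua circuit shows stochastic resonance at all sufficiently high frequencies and at every odd harmonic. For a diode that is passive at large voltage, and after a settling time, it does so at every frequency. Theorems 2 and 3 give a precise high frequency form to the observation of \cite{GMTC} that the optimal noise hardly depends on the frequency. They also show, with Theorem 4, that fast forcing does not forbid the odd harmonics: their strength is set by the slope $\kappa$ of the ripple relative to the crossing speeds. We have not proved that the maximum is unique, and we have not treated infinite records or the analog voltage. The preference reported in \cite{GMTC} for harmonics close to multiples of $f_o$ concerns forcing below $f_o$, and our results do not explain it.

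\end{document}
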